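\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lin}{lin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\underline{#1}}}
\newcommand{\pf}{\medskip\noindent\textbf{\underline{Proof}:} }
\title{Discrete Monotonicity and Minkowski's Second Theorem for Convex Lattice Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a convex body in $\R^d$ meets at least as large a proportion of the residue classes of a lattice modulo $r$ as modulo $t$, as soon as $t-r\geqslant C\sqrt t\,\log^{3/2}(2d)$. This is Malikiosis's discrete monotonicity property, for moduli whose ratio may tend to $1$, and in dimensions that may be exponential in a power of the moduli. The conjecture of Betke, Henk, and Wills, and its extension to several bodies, follow with constant $1$ whenever the distinct factors are this far apart. For all bodies we obtain a form of Minkowski's second theorem that refers only to their lattice points. The main tool is a subspace flatness theorem for the lattice point enumerator.
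\end{abstract}

\section{Introduction}

Let $\mathcal K^d$ be the family of convex bodies in $\R^d$, and $\mathcal L^d$ the family of lattices of rank $d$. For $K\in\mathcal K^d$ and $\Lambda\in\mathcal L^d$ we put $G(K,\Lambda)=\#(K\cap\Lambda)$ and $\mathfrak DK=K-K$, and we write $\lambda_1\leqslant\dotsb\leqslant\lambda_d$ for the successive minima of $\frac12\mathfrak DK$. Minkowski's second theorem gives
\begin{equation}\label{mink}
\frac{\vol(K)}{\det(\Lambda)}\leqslant\prod_{i=1}^d\frac2{\lambda_i}.
\end{equation}
The counterpart for lattice points,
\begin{equation}\label{bhw}
G(K,\Lambda)\leqslant\prod_{i=1}^dq_i,\qquad q_i=\left\lfloor\frac2{\lambda_i}+1\right\rfloor,
\end{equation}
was conjectured by Betke, Henk, and Wills [BHW] for $0$-symmetric bodies, and by Malikiosis [M1] in general. It has been proved for $d\leqslant3$ in [M1], and for ellipsoids in [M2]. For arbitrary bodies, Freyer and Lucas [FL] obtained it with $2/\lambda_i+d$ in place of $q_i$, and Wang and Xue [WX1] with $2/\lambda_i+i$; a bound of a different shape is due to Tointon [T]. By the method of Henk [H], inequality \eqref{bhw} holds as it stands whenever each $q_{i+1}$ divides $q_i$ ([M1], Theorem 3.1.1).

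The difficulty is isolated in [M1] as follows. For a subgroup $\Gamma$ of $\Lambda$, let $D_\Lambda(K,\Gamma)$ be the number of cosets of $\Gamma$ that meet $K\cap\Lambda$. If $\Gamma$ has rank $k$ and $r\leqslant t$ are positive integers, the \emph{discrete monotonicity property} asks for
\begin{equation}\label{mono}
\frac{D_\Lambda(K,t\Gamma)}{t^k}\leqslant\frac{D_\Lambda(K,r\Gamma)}{r^k}.
\end{equation}
This would imply \eqref{bhw}, and also the stronger Conjecture 3.2.1 of [M1], which concerns several bodies at once. For volumes, \eqref{mono} is proved by contracting $K$ in the ratio $r/t$, see [BWZ]; but a contraction does not take lattice points to lattice points. Xue [X] has recently established \eqref{mono} for $k\leqslant2$.

Our main result, Theorem 3.2.1, is that \eqref{mono} holds in every rank, provided
\begin{equation}\label{gap}
t-r\geqslant\min\bigl\{7k,\ C\sqrt t\,\log^{3/2}(2k)\bigr\},
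\end{equation}
where $C$ is an absolute constant. For a fixed ratio $t/r>1$, this allows ranks as large as $\exp(ct^{1/3})$. In that range the volume need not approximate the lattice point enumerator at all, as a dilated unimodular simplex shows.

In section 3.3 we deduce that divisibility may be replaced by the separation \eqref{gap} in Henk's theorem, and that Conjecture 3.2.1 of [M1] holds under the same condition. The minima themselves can be replaced by discrete quantities. If $K\cap\Lambda\neq\varnothing$, let $p_i$ be the largest $p$ for which $K\cap\Lambda$ contains $i$ arithmetic progressions of $p$ terms with linearly independent differences. Then $p_i\leqslant q_i$, and Rabinowitz [R] observed that $G(K,\Lambda)\leqslant p_1^d$. We prove the corresponding second theorem: with no hypothesis of separation,
\begin{equation}\label{intr}
G(K,\Lambda)\leqslant\prod_{i=1}^d\bigl(\sqrt{p_i}+h\bigr)^2,\qquad h=\bigl\lceil C\log^{3/2}(2d)\bigr\rceil.
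\end{equation}
Applied to large dilates of $K$, this returns \eqref{mink}.

The proof of \eqref{mono} has two cases. If the covering radius of $K$ is small, the contraction can be imitated by an injection, without any loss. If it is large, we find a projection of $\frac1rK$ all of whose translates contain few lattice points, and use induction on the fibres. The projection comes from Theorem 3.1.1, a discrete analogue of the subspace flatness theorem [KL, RR, WX2].

We do not settle \eqref{bhw} when distinct $q_i$ are closer than \eqref{gap} allows. Section 4 shows that \eqref{mono} does require some gap, and gives evidence that a gap of two is enough.

\section{Preliminary lemmata}

We say that $(r,t)$ is \emph{monotone in rank $k$} if \eqref{mono} holds with $\Gamma=\Lambda$, for all $\Lambda\in\mathcal L^k$ and all compact convex $K\subset\R^k$. Every pair is monotone in rank $0$. It is enough to test convex bodies, since a small neighbourhood of $K$ has the same lattice points as $K$. If $(r,t)$ is monotone in rank $k$, then \eqref{mono} holds for all subgroups $\Gamma$ of rank $k$ in any ambient dimension. Indeed, as in [X],
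\[D_\Lambda(K,s\Gamma)=\sum_zD_\Gamma\bigl((K-z)\cap\lin\Gamma,\,s\Gamma\bigr),\]
where $z$ runs over representatives of $\Lambda/\Gamma$. If $r$ divides $t$, the pair $(r,t)$ is monotone in every rank, because a class modulo $r\Lambda$ consists of $(t/r)^k$ classes modulo $t\Lambda$.

The \emph{covering radius} $\mu(K,\Lambda)$ of $K\in\mathcal K^k$ is the least $\mu$ with $\mu K+\Lambda=\R^k$. The first lemma is our substitute for the contraction.

\head{Lemma 2.1} \textit{Let $K\in\mathcal K^k$, $\Lambda\in\mathcal L^k$, and let $r<t$ be positive integers with
\[\mu(K,\Lambda)\leqslant\frac{t-r}{t+r}.\]
Then $r^kD_\Lambda(K,t\Lambda)\leqslant t^kD_\Lambda(K,r\Lambda)$.}

\pf Put $\theta=(t-r)/(t+r)$. Since $\theta K+\Lambda=\R^k$, we can choose $F\subset\theta K$ containing exactly one point of each coset of $\Lambda$ in $\R^k$. Then $R=rF\cap\Lambda$ and $T=tF\cap\Lambda$ are complete residue systems of $\Lambda$ modulo $r\Lambda$ and $t\Lambda$, respectively. Let $X\subset K\cap\Lambda$ contain exactly one point from each class modulo $t\Lambda$ that meets $K$.

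Given $(x,u)\in X\times R$, there is a unique $v\in T$ for which
\[y=\frac{rx+u+v}{t}\]
belongs to $\Lambda$. As $r+r\theta+t\theta=t$, the point $y$ is a convex combination of points of $K$, so $y\in K\cap\Lambda$. We claim that
\[(x,u)\longmapsto(y+r\Lambda,\,v)\]
is injective. The image determines $u$, because $u\equiv ty-v\pmod{r\Lambda}$. It then determines $rx=ty-u-v$ modulo $rt\Lambda$, hence $x$ modulo $t\Lambda$, and hence $x$. The domain has $r^kD_\Lambda(K,t\Lambda)$ elements, and the image has at most $t^kD_\Lambda(K,r\Lambda)$.$\square$

A \emph{lattice projection of rank $m$}, $1\leqslant m\leqslant k$, is a linear surjection $\pi\colon\R^k\to\R^m$ whose kernel is spanned by vectors of $\Lambda$. Thus $\pi\Lambda\in\mathcal L^m$.

\head{Lemma 2.2} \textit{Let $K\in\mathcal K^k$, $\Lambda\in\mathcal L^k$, and let $\pi$ be a lattice projection of rank $m$ such that
\[\#\,\pi\bigl(K\cap(a+r\Lambda)\bigr)\leqslant(t/r)^m\qquad\text{for all }a\in\Lambda.\]
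If $(r,t)$ is monotone in rank $k-m$, then $r^kD_\Lambda(K,t\Lambda)\leqslant t^kD_\Lambda(K,r\Lambda)$.}

\pf Let $\Gamma=\Lambda\cap\ker\pi$. Two points of $a+r\Lambda$ are congruent modulo $r\Gamma$ exactly when they have the same image under $\pi$. Hence $D_\Lambda(K,r\Gamma)\leqslant(t/r)^mD_\Lambda(K,r\Lambda)$, and
\[D_\Lambda(K,t\Lambda)\leqslant D_\Lambda(K,t\Gamma)\leqslant\Bigl(\frac tr\Bigr)^{k-m}D_\Lambda(K,r\Gamma)\leqslant\Bigl(\frac tr\Bigr)^kD_\Lambda(K,r\Lambda).\ \square\]

To verify the hypothesis of Lemma 2.2 we have to bound
\[G^*(P,\Gamma)=\max_{x\in\R^m}\#\bigl((P+x)\cap\Gamma\bigr).\]
For a nonempty compact $P\subset\R^m$, let $w(P)=\E\max_{y\in P}\langle g,y\rangle$, where $g$ is a standard Gaussian vector. This width is monotone, translation invariant, and homogeneous of degree one. By Jensen's inequality it does not increase under orthogonal projections. We use the following inequality of Vitale [V], which is McMullen's bound for the Wills functional [Mc] in Gaussian form: for finite nonempty $S\subset\R^m$,
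\begin{equation}\label{wills}
\E\exp\max_{y\in S}\bigl(\langle g,y\rangle-\tfrac12|y|^2\bigr)\leqslant\exp w(S).
\end{equation}

\head{Lemma 2.3} \textit{Let $\Gamma\in\mathcal L^m$ satisfy $\sum_{y\in\Gamma\setminus\{0\}}\exp(-|y|^2/8)\leqslant\frac12$. Then every $P\in\mathcal K^m$ has
\[\log G^*(P,\Gamma)\leqslant2w(P).\]}

\pf Let $S=(P+x)\cap\Gamma$ attain the maximum; we may suppose $\#S\geqslant2$. Let $V$ be the Voronoi cell of $\Gamma$ at $0$, and $\gamma$ the density of $g$. By the Gaussian tail bound,
\[\mathbb P(g\notin V)\leqslant\sum_{y\in\Gamma\setminus\{0\}}\mathbb P\bigl(\langle g,y\rangle>\tfrac12|y|^2\bigr)\leqslant\frac12\sum_{y\in\Gamma\setminus\{0\}}e^{-|y|^2/8}\leqslant\frac14.\]
The cells $y+V$ have disjoint interiors, so
\[\frac34\,\#S\leqslant\sum_{y\in S}\int_{y+V}\gamma(z-y)\,dz\leqslant\int_{\R^m}\max_{y\in S}\gamma(z-y)\,dz.\]
The last integral is the left side of \eqref{wills}, and is therefore at most $\exp w(P)$. Since $\#S\geqslant2$, we have $\sqrt{\#S}\leqslant\frac34\#S$, which proves the lemma.$\square$

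\section{Inequalities for $D_\Lambda(K,\Gamma)$ and $G(K,\Lambda)$}

In this section $c_0,c_1,c_2,c_3$ are positive absolute constants.

\subsection{A flatness theorem for lattice points}

We rely on three known theorems.

\begin{description}
\item[(A)] \emph{Subspace flatness.} For $K\in\mathcal K^k$ and $\Lambda\in\mathcal L^k$ there is a lattice projection $\pi$, of some rank $m\geqslant1$, with
\[\left(\frac{\vol(\pi K)}{\det(\pi\Lambda)}\right)^{1/m}\leqslant\frac{c_1\log(2k)}{\mu(K,\Lambda)}.\]
This is due to Wang and Xue ([WX2], Theorems 1.1 and 1.2), and answers a question of Kannan and Lov\'asz [KL].

\item[(B)] \emph{The reverse Urysohn inequality.} Every $P\in\mathcal K^m$ has an image $P'$ under a linear map of determinant $1$ with
\[w(P')\leqslant c_2\,m\log(2m)\vol(P)^{1/m}.\]
For symmetric bodies this is the theorem of Figiel, Tomczak-Jaegermann, and Pisier; see [AGM], section 6.5. The general case follows on applying it to $\mathfrak DP$, since $\vol(\mathfrak DP)\leqslant4^m\vol(P)$ by [RSh].

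\item[(C)] \emph{The reverse Minkowski theorem} of Regev and Stephens-Davidowitz [RSD]. If every nonzero subgroup $M$ of $\Gamma\in\mathcal L^m$ has $\det(M)\geqslant1$, the determinant being taken in $\lin M$, then
\[\sum_{y\in\Gamma\setminus\{0\}}\exp\bigl(-c_3^2\log^2(2m)\,|y|^2\bigr)\leqslant\frac12.\]
\end{description}

Before [WX2], Reis and Rothvoss [RR] had proved (A) with $\log^3(2k)$. Using their version would only change the exponent $3/2$ in our results to $5/2$. The idea of using (B) and (C) together is also taken from [RR].

\head{Theorem 3.1.1} \textit{Let $K\in\mathcal K^k$, $\Lambda\in\mathcal L^k$. There is a lattice projection $\pi$, of some rank $m\geqslant1$, such that for every $s>0$
\[\frac1m\log G^*(s\,\pi K,\pi\Lambda)\leqslant c_0\,\frac{s\log^3(2k)}{\mu(K,\Lambda)}.\]}

\pf Write $L=\log(2k)$ and $a=c_1c_2L^2/\mu(K,\Lambda)$. Composing the projection in (A) with the map in (B), we obtain a lattice projection $\pi$ of rank $m$ with
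\begin{equation}\label{narrow}
w(\pi K)\leqslant a\,m\,\det(\pi\Lambda)^{1/m}.
\end{equation}
Among all lattice projections satisfying \eqref{narrow}, choose one of least rank, and scale it so that $\Gamma=\pi\Lambda$ has determinant $1$.

We claim that every subgroup $M$ of $\Gamma$ of rank $l\geqslant1$ has $\det(M)\geqslant e^{-l}$. This is clear for $l=m$. Let $l<m$; we may assume $M=\Gamma\cap\lin M$. Let $\sigma$ be the orthogonal projection onto $M^\perp$, which we identify isometrically with $\R^{m-l}$. Then $\sigma\pi$ is a lattice projection of rank $m-l$, and $\det(\sigma\Gamma)=1/\det(M)$. By the choice of $m$ it violates \eqref{narrow}, so
\[a\,(m-l)\det(M)^{-1/(m-l)}<w(\sigma\pi K)\leqslant w(\pi K)\leqslant am.\]
This gives $\det(M)>\bigl(1+\frac l{m-l}\bigr)^{-(m-l)}\geqslant e^{-l}$, as claimed.

Thus (C) applies to $e\Gamma$. With $b=\sqrt8\,e\,c_3L$, the lattice $b\Gamma$ then satisfies the hypothesis of Lemma 2.3, and
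\[\log G^*(s\,\pi K,\Gamma)=\log G^*(bs\,\pi K,b\Gamma)\leqslant2bs\,w(\pi K)\leqslant2abs\,m.\]
This is the assertion, with $c_0=2\sqrt8\,e\,c_1c_2c_3$.$\square$

What we need from the theorem is that the right side tends to $0$ with $s$. The linear rate cannot be improved. Let $K$ be $k$ times a unimodular simplex, so that $\mu(K,\Lambda)=1$. Every lattice projection of $sK$ of rank $m$ has a translate with at least $\binom{\lfloor sk\rfloor+m}{m}$ lattice points, and this is at least $2^{sm/2}$ for $1/k\leqslant s\leqslant1$.

\subsection{The monotonicity theorem}

From now on, $C=\max\{1,\sqrt{14c_0}\}$.

\head{Definition 3.2.1} \textit{A pair $(r,t)$ of positive integers, $r\leqslant t$, is \textbf{$k$-admissible} if at least one of the following holds:
\begin{description}
\item[a.] $r$ divides $t$.
\item[b.] $t-r\geqslant7k$.
\item[c.] $t-r\geqslant C\sqrt t\,\log^{3/2}(2k)$.
\end{description}}

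\head{Theorem 3.2.1} \textit{Let $K\in\mathcal K^d$, $\Lambda\in\mathcal L^d$, and let $\Gamma$ be a subgroup of $\Lambda$ of rank $k\geqslant1$. For every $k$-admissible pair $(r,t)$,
\[\frac{D_\Lambda(K,t\Gamma)}{t^k}\leqslant\frac{D_\Lambda(K,r\Gamma)}{r^k}.\]}

\pf We must show that $(r,t)$ is monotone in rank $k$. Case (a) was noted in section 2, so assume (b) or (c), and put $j=t-r$.

We first replace $r$ by a suitable multiple $\rho<t$. If $t\leqslant2r$, let $\rho=r$. Otherwise let $\rho$ be the number of the form $2^\nu r$ in $(t/4,t/2]$. Put $\theta=(t-\rho)/(t+\rho)$. In both cases
\begin{equation}\label{rho}
\rho\theta\geqslant\frac j7,\qquad\log\frac t\rho\geqslant\frac j{2t}.
\end{equation}
Indeed, in the first case $\rho\theta\geqslant j/3$ and $\log(t/\rho)\geqslant j/t$. In the second, $\log(t/\rho)\geqslant\log2$, and $\rho\theta\geqslant3t/20$, because the concave function $x(1-x)/(1+x)$ is at least $3/20$ at $x=1/4$ and at $x=1/2$. Since $r$ divides $\rho$, it is enough to show that $(\rho,t)$ is monotone in rank $n$ for $n=0,1,\dotsc,k$. We use induction on $n$.

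Let $1\leqslant n\leqslant k$, $K\in\mathcal K^n$, $\Lambda\in\mathcal L^n$. If $\mu(K,\Lambda)\leqslant\theta$, Lemma 2.1 gives the desired inequality. So assume
\begin{equation}\label{large}
\mu(K,\Lambda)>\theta.
\end{equation}
By the induction hypothesis, it remains to find a projection as in Lemma 2.2 for the pair $(\rho,t)$.

\underline{Case (b)}: Let $W$ be the span of all $v\in\Lambda$ with $\rho v\in\mathfrak DK$. Suppose $W=\R^n$. Then $K$ contains segments $[x_i,x_i+\rho v_i]$, where $v_1,\dotsc,v_n\in\Lambda$ are linearly independent. The Minkowski sum of these segments lies in $nK$, so $\frac n\rho K$ contains a translate of the parallelepiped spanned by the $v_i$. Hence $\mu(K,\Lambda)\leqslant n/\rho$. But $\rho\theta\geqslant j/7\geqslant n$, which contradicts \eqref{large}. Therefore $W\neq\R^n$. A lattice projection with kernel $W$ is constant on each set $K\cap(a+\rho\Lambda)$, so Lemma 2.2 applies.

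\underline{Case (c)}: Take the projection $\pi$ of Theorem 3.1.1, of rank $m$. For $a\in\Lambda$, the set $\pi(K\cap(a+\rho\Lambda))$ lies in $\pi K\cap(\pi a+\rho\,\pi\Lambda)$, so it has at most $G^*(\frac1\rho\pi K,\pi\Lambda)$ elements. Condition (c) gives $j^2\geqslant14c_0\,t\log^3(2k)$. Together with \eqref{rho} and \eqref{large}, this yields
\[\frac1m\log G^*\bigl(\tfrac1\rho\pi K,\pi\Lambda\bigr)\leqslant\frac{c_0\log^3(2k)}{\rho\theta}\leqslant\frac{7c_0\log^3(2k)}j\leqslant\frac j{2t}\leqslant\log\frac t\rho.\]
So Lemma 2.2 applies here as well.$\square$

\subsection{Product bounds}

Let $A=K\cap\Lambda$ be nonempty. For integers $s\geqslant0$ define
\[W_s=\lin\{v\in\Lambda\mid sv\in A-A\}.\]
By convexity $W_{s+1}\subset W_s$, and the numbers $p_i$ of the introduction are
\[p_i=p_i(K,\Lambda)=\min\{s\geqslant1\mid\dim W_s<i\}.\]
There are $i$ independent lattice vectors $v$ with $(p_i-1)v\in\mathfrak DK$, so $p_i-1\leqslant2/\lambda_i$, that is, $p_i\leqslant q_i$.

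A sequence $n_1\geqslant n_2\geqslant\dotsb$ of positive integers will be called \emph{admissible} if each pair $(n_{i+1},n_i)$ is $i$-admissible. Repeated terms are allowed. The passage from monotonicity to a product follows Theorem 4.2.1 of [M1].

\head{Theorem 3.3.1} \textit{Let $K\in\mathcal K^d$, $\Lambda\in\mathcal L^d$, $K\cap\Lambda\neq\varnothing$. Let $n_1,\dotsc,n_{d+1}$ be admissible, with $n_i\geqslant p_i$ for $i\leqslant d$. Then
\[G(K,\Lambda)\leqslant\frac{D_\Lambda(K,n_{d+1}\Lambda)}{n_{d+1}^d}\prod_{i=1}^dn_i\leqslant\prod_{i=1}^dn_i.\]}

\pf The subspaces $W_{n_1}\subset\dotsb\subset W_{n_d}$ are spanned by lattice vectors, and $\dim W_{n_i}\leqslant i-1$. Refine this chain to a complete flag $V_0\subset\dotsb\subset V_d$ of subspaces spanned by lattice vectors, and put $\Lambda^i=\Lambda\cap V_i$. Then $W_{n_i}\subset V_{i-1}$. So two points of $A$ that are congruent modulo $n_i\Lambda^i$ are congruent modulo $n_i\Lambda^{i-1}$. With Theorem 3.2.1 this gives, for $1\leqslant i\leqslant d$,
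\[D_\Lambda(K,n_i\Lambda^{i-1})=D_\Lambda(K,n_i\Lambda^i)\leqslant\Bigl(\frac{n_i}{n_{i+1}}\Bigr)^iD_\Lambda(K,n_{i+1}\Lambda^i).\]
For $i=1$ the left side is $G(K,\Lambda)$. Chaining these $d$ inequalities proves the first bound. The second holds because $\Lambda$ has $n_{d+1}^d$ classes modulo $n_{d+1}\Lambda$.$\square$

By [X], the conditions on the pairs $(n_2,n_1)$ and $(n_3,n_2)$ may be dropped. Taking $n_{d+1}=n_d$, we obtain the following.

\head{Corollary 3.3.1} \textit{If $q_1,\dotsc,q_d$ is admissible, then \eqref{bhw} holds. If $p_1,\dotsc,p_d$ is admissible, then $G(K,\Lambda)\leqslant p_1\dotsm p_d$.}

In particular, \eqref{bhw} is true whenever any two of the numbers $\sqrt{q_i}$ are either equal or at least $C\log^{3/2}(2d)$ apart, since
\begin{equation}\label{roots}
t-r\geqslant\sqrt t\,\bigl(\sqrt t-\sqrt r\bigr).
\end{equation}

\head{Corollary 3.3.2} \textit{Inequality \eqref{intr} holds for all $K\in\mathcal K^d$ and $\Lambda\in\mathcal L^d$ with $K\cap\Lambda\neq\varnothing$.}

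\pf Let $\sqrt{n_i}$ be the least multiple of $h$ that is not less than $\sqrt{p_i}$, and let $n_{d+1}=n_d$. This sequence is admissible by \eqref{roots}, and $p_i\leqslant n_i\leqslant(\sqrt{p_i}+h)^2$.$\square$

The next statement, without the word ``admissible'', is Conjecture 3.2.1 of [M1], where it is proved for $d\leqslant2$.

\head{Theorem 3.3.2} \textit{Let $K_1,\dotsc,K_N\in\mathcal K^d$, let $e^1,\dotsc,e^d$ be a basis of $\Lambda\in\mathcal L^d$, and let $\Lambda^i$ be the group generated by $e^1,\dotsc,e^i$. Suppose that an admissible sequence $n_1\geqslant\dotsb\geqslant n_{d+1}$ satisfies
\begin{description}
\item[(1)] $\mathfrak DK_j\cap n_i(\Lambda\setminus\Lambda^{i-1})=\varnothing$ for all $j$ and all $i\leqslant d$.
\item[(2)] $(K_j-K_l)\cap n_{d+1}\Lambda=\varnothing$ whenever $j\neq l$.
\end{description}
Then
\[\sum_{j=1}^NG(K_j,\Lambda)\leqslant\prod_{i=1}^dn_i.\]}

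\pf Discard the bodies without lattice points. Condition (1) gives $p_i(K_j,\Lambda)\leqslant n_i$, so Theorem 3.3.1 applies to each $K_j$. By condition (2), no class modulo $n_{d+1}\Lambda$ meets two of the bodies. Hence $\sum_jD_\Lambda(K_j,n_{d+1}\Lambda)\leqslant n_{d+1}^d$, and summing over $j$ finishes the proof.$\square$

\section{Moduli that are close together}

We now ask how far the gap \eqref{gap} could be reduced.

\subsection{Consecutive moduli}

A simplex shows that the gap cannot be removed, however large the moduli are.

\head{Lemma 4.1.1} \textit{For each $r\geqslant3$, the pair $(r,r+1)$ is not monotone in rank $k$ once $k$ is large.}

\pf Let $t=r+1$, $u=(1,\dotsc,1)$, $\Lambda=\Z^k+\Z\frac ur$, and
\[K=\Bigl\{x\in\R^k\Bigm|x_i\geqslant0,\ \sum x_i\leqslant\Bigl(\frac r2+\frac1{10}\Bigr)k\Bigr\}.\]
The index of $\Z^k$ in $\Lambda$ is $r$, which is prime to $t$. So $\{0,\dotsc,r\}^k$ is a complete residue system modulo $t\Lambda$, and the law of large numbers gives $D_\Lambda(K,t\Lambda)/t^k\to1$ as $k\to\infty$.

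The coset $\Z^k+\frac{r-1}ru$ consists of $r^{k-1}$ classes modulo $r\Lambda$. If one of them meets $K$, then reducing coordinates modulo $r$ shows that it contains a point $y+\frac{r-1}ru\in K$ with $y\in\{0,\dotsc,r-1\}^k$. As $\frac{r-1}r\geqslant\frac23$, we have $\sum y_i\leqslant(\frac{r-1}2-\frac1{15})k$. There are only $o(r^k)$ such $y$. Hence $D_\Lambda(K,r\Lambda)/r^k\leqslant1-1/r+o(1)$.$\square$

\subsection{Gaps that do not depend on the dimension}

Two weaker forms of \eqref{mono} hold with a constant gap. Both rest on a standard property of self-affine tiles (compare [LW]).

\head{Lemma 4.2.1} \textit{Let $t\geqslant2$, let $T$ be a complete residue system of $\Lambda\in\mathcal L^k$ modulo $t\Lambda$, and let $X_1,X_2,\dotsc$ be independent and uniform on $T$. Then $U=\sum_{i\geqslant1}t^{-i}X_i$ is uniformly distributed modulo $\Lambda$, and $(t-1)U$ is a convex combination of the $X_i$.}

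\pf Let $\xi\neq0$ belong to the dual lattice $\Lambda^*$, and choose $i$ with $\xi\in t^{i-1}\Lambda^*\setminus t^i\Lambda^*$. Then $t^{-i}\xi$ defines a nontrivial character of $\Lambda/t\Lambda$, which has mean zero on $T$. By independence, the Fourier coefficient of $U$ at $\xi$ vanishes. The second assertion follows from $\sum_i(t-1)t^{-i}=1$.$\square$

\head{Theorem 4.2.1} \textit{Let $K\in\mathcal K^k$ meet more than half of the classes of $\Lambda\in\mathcal L^k$ modulo $t\Lambda$. Then \eqref{mono} holds with $\Gamma=\Lambda$ for all $1\leqslant r\leqslant t-4$.}

\pf By the pigeonhole principle, sums of two lattice points of $K$ represent all classes modulo $t\Lambda$. So we may take $T\subset2K$ in Lemma 4.2.1. The compact set $\frac2{t-1}K$ then contains $U$, and therefore maps onto $\R^k/\Lambda$. Thus
\[\mu(K,\Lambda)\leqslant\frac2{t-1}\leqslant\frac4{2t-4}\leqslant\frac{t-r}{t+r},\]
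and Lemma 2.1 applies.$\square$

For a convex function $\phi\colon\R^k\to\R$ with bounded sublevel sets, put
\[m_s(\phi)=\frac1{s^k}\sum_{c\in\Lambda/s\Lambda}\ \min_{x\in c}\phi(x).\]
Integrating \eqref{mono} over the sublevel sets of $\phi$ would give $m_r(\phi)\leqslant m_t(\phi)$. This averaged form is true with a gap of two.

\head{Theorem 4.2.2} \textit{If $t\geqslant r+2$, then $m_r(\phi)\leqslant m_t(\phi)$ in every dimension.}

\pf After a lattice translation we may assume that $0$ minimizes $\phi$ on $\Lambda$, so $\phi(0)\leqslant m_t(\phi)$. Let $T$ consist of one minimizer of $\phi$ from each class modulo $t\Lambda$, and take $U$ as in Lemma 4.2.1. By convexity, $\E\,\phi((t-1)U)\leqslant m_t(\phi)$.

Both $U$ and $-rU$ are uniform modulo $\Lambda$. Disintegrate the law of $U$ over $\R^k/\Lambda$, and, given $U$, draw $U'$ from the conditional law on the coset $-rU+\Lambda$. Then $U'$ has the same law as $U$, and $Y=rU+U'$ belongs to $\Lambda$. Given the class of $rU$ modulo $\Lambda$, its class modulo $r\Lambda$ is uniform among the $r^k$ possibilities, and is independent of $U'$. So $Y$ is uniform modulo $r\Lambda$, and $m_r(\phi)\leqslant\E\,\phi(Y)$. Finally,
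\[Y=\frac r{t-1}\,(t-1)U+\frac1{t-1}\,(t-1)U'+\frac{t-r-2}{t-1}\cdot0\]
is a convex combination, whence $\E\,\phi(Y)\leqslant m_t(\phi)$.$\square$

These two theorems suggest the following question, which we leave open.

\head{Problem} \textit{Is $(r,t)$ monotone in every rank whenever $t\geqslant r+2$?}

By the proof of Theorem 3.3.1, a positive answer would give \eqref{bhw} for all bodies for which no two of the $q_i$ differ by exactly one.

\head{References}

[AGM] S. Artstein-Avidan, A. Giannopoulos, and V. D. Milman, \textit{Asymptotic Geometric Analysis, Part I}, Amer. Math. Soc., Providence, 2015.

[BHW] U. Betke, M. Henk, and J. M. Wills, \textit{Successive-minima-type inequalities}, Discrete Comput. Geom. 9 (1993), 165--175.

[BWZ] R. P. Bambah, A. C. Woods, and H. Zassenhaus, \textit{Three proofs of Minkowski's second inequality in the geometry of numbers}, J. Austral. Math. Soc. 5 (1965), 453--462.

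[FL] A. Freyer and E. Lucas, \textit{Interpolating between volume and lattice point enumerator with successive minima}, arXiv:2105.13090.

[H] M. Henk, \textit{Successive minima and lattice points}, Rend. Circ. Mat. Palermo (2) Suppl. 70 (2002), 377--384.

[KL] R. Kannan and L. Lov\'asz, \textit{Covering minima and lattice-point-free convex bodies}, Ann. of Math. 128 (1988), 577--602.

[LW] J. C. Lagarias and Y. Wang, \textit{Self-affine tiles in $\R^n$}, Adv. Math. 121 (1996), 21--49.

[M1] R.-D. Malikiosis, \textit{A discrete analogue for Minkowski's second theorem on successive minima}, Adv. Geom. 12 (2012), 365--380; arXiv:1001.3729.

[M2] R.-D. Malikiosis, \textit{Lattice-point enumerators of ellipsoids}, arXiv:1202.3876.

[Mc] P. McMullen, \textit{Inequalities between intrinsic volumes}, Monatsh. Math. 111 (1991), 47--53.

[R] S. Rabinowitz, \textit{A theorem about collinear lattice points}, Utilitas Math. 36 (1989), 93--95.

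[RR] V. Reis and T. Rothvoss, \textit{The subspace flatness conjecture and faster integer programming}, Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023.

[RSD] O. Regev and N. Stephens-Davidowitz, \textit{A reverse Minkowski theorem}, Ann. of Math. 199 (2024), 1--49.

[RSh] C. A. Rogers and G. C. Shephard, \textit{The difference body of a convex body}, Arch. Math. 8 (1957), 220--233.

[T] M. Tointon, \textit{New bounds in the discrete analogue of Minkowski's second theorem}, Discrete Analysis 2024:7.

[V] R. A. Vitale, \textit{The Wills functional and Gaussian processes}, Ann. Probab. 24 (1996), 2172--2178.

[WX1] J. Wang and F. Xue, \textit{Bounds for lattice points in terms of volume and successive minima}, arXiv:2610.41125.

[WX2] J. Wang and F. Xue, \textit{The flatness and subspace flatness conjectures}, arXiv:2612.28987.

[X] F. Xue, \textit{The discrete monotonicity property in rank two}, arXiv:2610.39026.

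\end{document}
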